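\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mI}{\mathsf{I}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\La}{\mathsf{\Lambda}}
\newcommand{\tL}{\widetilde{\mathsf{\Lambda}}}
\newcommand{\1}{\mathbf{1}}

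\title{A Short Proof of the Wiener-Hopf Factorization\\
for Time-Inhomogeneous Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent
\begin{tabular}{l p{360pt}}
\hline\\[-.4em]
\textsc{Abstract:} & Bielecki, Cheng, Cialenco and Gong \cite{BCCG19} established an operator Wiener-Hopf factorization for finite Markov chains whose generator is a bounded continuous function of time, and identified the factors with first passage operators. We give a short, self-contained proof of their result under the same hypotheses. A linear transport equation is solved by a Neumann series, and one martingale identity shows that its solutions are first passage expectations. Existence, uniqueness and the probabilistic interpretation all follow from these two facts. Neither time homogenization nor the strong Markov property is used.\\[.5em]
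\textsc{Keywords:} & Wiener-Hopf factorization, time-inhomogeneous Markov chain, first passage time, method of characteristics.\\
\textsc{MSC2010:} & 60J27, 60J28, 60K25\\[.6em]
\hline
\end{tabular}}

\section{Introduction}

Our purpose is to simplify the proof of the Wiener-Hopf factorization for time-inhomogeneous finite Markov chains. We begin with the time-homogeneous theorem that it extends.

Let $X$ be a Markov chain on a finite set $\E$ with generator matrix $\La$. Let $v:\E\to\bR\setminus\{0\}$, put $\mV=\operatorname{diag}(v)$, and split $\E$ into $\E_+$ and $\E_-$ according to the sign of $v$. Barlow, Rogers and Williams \cite{BRW80} showed that, for each $c>0$, the equation
\begin{equation}\label{eq:BRW}
\mV^{-1}(\La-c\,\mI)
\begin{pmatrix}\mI^+&\mathsf{\Pi}^-_c\\ \mathsf{\Pi}^+_c&\mI^-\end{pmatrix}
=\begin{pmatrix}\mI^+&\mathsf{\Pi}^-_c\\ \mathsf{\Pi}^+_c&\mI^-\end{pmatrix}
\begin{pmatrix}\mQ^+_c&0\\0&-\mQ^-_c\end{pmatrix}
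\end{equation}
has exactly one solution in which $\mQ_c^\pm$ are sub-Markovian generator matrices. If $\tau_\ell^\pm$ is the first time that $\pm\int_0^{\cdot}v(X_r)\,dr$ exceeds $\ell$, then the entries of $\mathsf{\Pi}_c^\pm$ and $e^{\ell\mQ_c^\pm}$ are the Laplace transforms at $c$ of $\tau_0^\pm$ and $\tau_\ell^\pm$, jointly with the state of the chain at those times. Applications to fluid models are given in \cite{Rog94}.

Time-dependent generators have been studied in the periodic case \cite{MO16} and in the piecewise constant case \cite{BCGH18}; see also \cite{AMP23} for duration-dependent rates. The factorization for a general bounded continuous generator is due to Bielecki, Cheng, Cialenco and Gong \cite{BCCG19}. There the number $-c$ in \eqref{eq:BRW} becomes $\partial/\partial s$, and the factors become operators on functions of time and state. Their proof, the only one known to us, works directly with the passage operators. It constructs a Markov family for the chain and its additive functional, and converts it into a time-homogeneous strong Markov family. It then estimates the modulus of continuity of the passage expectations and differentiates them by analyzing the first two jumps. Uniqueness requires a further study of the resolvent and of the decay of a candidate semigroup. Time homogenization is also used in the later papers \cite{BCG20,BCG23}.

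We go in the opposite direction and start from the linear equation
\begin{equation}\label{eq:PDE}
\frac{\partial u}{\partial s}+\La_s u=\mV\,\frac{\partial u}{\partial\ell},
\qquad s\geq0,\quad \ell\geq0,
\end{equation}
integrated along its characteristics. Every continuous solution that vanishes as $s\to\infty$, uniformly in $\ell$, is a passage expectation (Lemma~\ref{lem:rep}). A Neumann series produces enough solutions to show that, conversely, every passage expectation is a solution (Lemma~\ref{lem:reg}). The semigroup property then expresses the invariance of the equation under shifts of $\ell$. The factorization is the equation itself at $\ell=0$, and its uniqueness is another application of Lemma~\ref{lem:rep}.

The ingredients are classical. Identifying Wiener-Hopf factors by means of martingales goes back to \cite{BRW80,LMRW82,Rog94}. The uniqueness proof in \cite{BCCG19} also uses this idea, applied to the same function as in Section~\ref{sec:uniq} below. That such an argument needs regularity only along the flow is familiar from Davis's theory of piecewise deterministic processes \cite{Dav84}. Successive approximation along characteristics is the standard method for hyperbolic systems in two variables \cite[Chapter V]{CH62}. Our contribution is to combine these so that the martingale argument proves existence as well as uniqueness. No result of \cite{BCCG19} is used.

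\section{Setup and the goal of the paper}

\subsection{Preliminaries}

Let $\E$ be a finite set and $\bR_+=[0,\infty)$. For $s\in\bR_+$, let $\La_s$ be a generator matrix on $\E$: its off-diagonal entries are nonnegative and its row sums are zero.

\begin{assumption}\label{ass}
The map $s\mapsto\La_s$ is continuous, and $K:=\sup_{s,i,j}|\La_s(i,j)|<\infty$.
\end{assumption}

Fix $v:\E\to\bR\setminus\{0\}$ such that both sets $\E_\pm:=\{i:\pm v(i)>0\}$ are nonempty. Put $\mV:=\operatorname{diag}(v)$, $\overline v:=\max|v|$, $\underline v:=\min|v|$, $\sX:=\bR_+\times\E$ and $\sX_\pm:=\bR_+\times\E_\pm$.

We write $C_0(\sX)$ for the space of continuous functions on $\sX$ that tend to $0$ as $s\to\infty$, with the supremum norm $\|\cdot\|$. We write $C_0^1(\sX)$ for the set of $g\in C_0(\sX)$ such that $\partial g/\partial s$ exists and lies in $C_0(\sX)$. The same notation is used on $\sX_\pm$, and a function on $\sX$ is identified with the column formed by its restrictions to $\sX_+$ and $\sX_-$.\footnote{In \cite{BCCG19} a cemetery point, at which all functions vanish, is added to these spaces. We omit it and restrict expectations to the event that the passage time is finite.} The operator
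\[
(\tL g)(s,i):=\sum_{j\in\E}\La_s(i,j)\,g(s,j)
\]
maps $C_0(\sX)$ into itself, and $|(\tL g)(s,i)|\leq2K\max_j|g(s,j)|$.

\subsection{The Markov family and its passage times}

Under $\bP_{s,i}$, let $(X_t)_{t\geq s}$ be the Markov chain with generator $(\La_t)$ started from $X_s=i$. Thus $X$ has c\`adl\`ag paths in $\E$, it is Markov with respect to its right-continuous natural filtration $(\sF^s_t)_{t\geq s}$, and its transition matrices satisfy the forward equation $\mU_{s,t}=\mI+\int_s^t\mU_{s,r}\La_r\,dr$. Since $\E$ is finite, each path has finitely many jumps in any bounded interval. For every $j\in\E$, the process
\begin{equation}\label{eq:M}
M^j_t:=\1_{\{X_t=j\}}-\int_s^t\La_r(X_r,j)\,dr,\qquad t\geq s,
\end{equation}
is a martingale. Indeed, for $t'\geq t$ the Markov property gives
\[
\bE_{s,i}\big(M^j_{t'}-M^j_t\,\big|\,\sF_t^s\big)
=\Big(\mU_{t,t'}-\mI-\int_t^{t'}\mU_{t,r}\La_r\,dr\Big)(X_t,j)=0 .
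\]

For $\ell\in\bR_+$, define the additive functional and the stopping times
\[
\phi_t:=\int_s^tv(X_r)\,dr,\qquad
\tau_\ell^\pm:=\inf\{t\geq s:\ \pm\phi_t>\ell\},
\]
with $\inf\emptyset=\infty$. If $X_s\in\E_\pm$, then $\tau_0^\pm=s$. Moreover,
\begin{equation}\label{eq:hit}
\phi_{\tau_\ell^\pm}=\pm\ell\quad\text{and}\quad X_{\tau_\ell^\pm}\in\E_\pm
\qquad\text{on }\{\tau_\ell^\pm<\infty\}.
\end{equation}
The first assertion holds because $\phi$ is continuous. The second holds because otherwise $\pm\phi$ would decrease immediately after $\tau_\ell^\pm$.

\subsection{The passage operators}

The goal is to characterize the following operators analytically. For $g\in C_0(\sX_\pm)$ and $\ell\in\bR_+$, let
\begin{align*}
(J^\pm g)(s,i)&:=\bE_{s,i}\Big(g\big(\tau_0^\pm,X_{\tau_0^\pm}\big);\ \tau_0^\pm<\infty\Big),
&&(s,i)\in\sX_\mp,\\
(\cP_\ell^\pm g)(s,i)&:=\bE_{s,i}\Big(g\big(\tau_\ell^\pm,X_{\tau_\ell^\pm}\big);\ \tau_\ell^\pm<\infty\Big),
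&&(s,i)\in\sX_\pm .
\end{align*}
Whenever the limit exists at every $(s,i)\in\sX_\pm$, we also put
\begin{equation}\label{eq:G}
(G^\pm g)(s,i):=\lim_{\ell\downarrow0}\frac{(\cP^\pm_\ell g)(s,i)-g(s,i)}{\ell}.
\end{equation}

\section{Main results}

The next two theorems are Theorems 3.1 and 3.2 of \cite{BCCG19}. The first gives the factorization, and the second identifies the factors. Below, $I^\pm$ is the identity on $C_0(\sX_\pm)$.

\begin{theorem}\label{thm:WH}
Under Assumption~\ref{ass}, exactly one quadruple of operators $(S^+,H^+,S^-,H^-)$ satisfies
\begin{equation}\label{eq:WH}
\mV^{-1}\Big(\frac{\partial}{\partial s}+\tL\Big)
\begin{pmatrix}I^+&S^-\\S^+&I^-\end{pmatrix}\begin{pmatrix}g^+\\g^-\end{pmatrix}
=\begin{pmatrix}I^+&S^-\\S^+&I^-\end{pmatrix}
\begin{pmatrix}H^+&0\\0&-H^-\end{pmatrix}\begin{pmatrix}g^+\\g^-\end{pmatrix}
\end{equation}
for all $g^\pm\in C_0^1(\sX_\pm)$, together with the following conditions.
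\begin{itemize}
\item[$(\mathrm a^\pm)$] The operator $S^\pm:C_0(\sX_\pm)\to C_0(\sX_\mp)$ is bounded, and
\begin{itemize}
\item[\textup{(i)}] if $T>0$ and $g$ is supported in $[0,T]\times\E_\pm$, then $S^\pm g$ is supported in $[0,T]\times\E_\mp$;
\item[\textup{(ii)}] $S^\pm$ maps $C_0^1(\sX_\pm)$ into $C_0^1(\sX_\mp)$.
\end{itemize}
\item[$(\mathrm b^\pm)$] The operator $H^\pm$ has domain $C_0^1(\sX_\pm)$ and is the strong generator of a strongly continuous semigroup $(\cQ^\pm_\ell)_{\ell\geq0}$ of positive contractions on $C_0(\sX_\pm)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:prob}
On $C_0(\sX_\pm)$ we have $S^\pm=J^\pm$ and $\cQ_\ell^\pm=\cP_\ell^\pm$ for all $\ell\geq0$. The strong generator of $(\cP_\ell^\pm)_{\ell\geq0}$ is $G^\pm$, with domain $C_0^1(\sX_\pm)$. This domain consists of exactly those $g\in C_0(\sX_\pm)$ for which the pointwise limit \eqref{eq:G} exists and belongs to $C_0(\sX_\pm)$.
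\end{theorem}

Setting $g^-=0$ or $g^+=0$ splits \eqref{eq:WH} into two independent equations. The first is
\begin{equation}\label{eq:WHplus}
\Big(\frac{\partial}{\partial s}+\tL\Big)\begin{pmatrix}I^+\\S^+\end{pmatrix}g
=\mV\begin{pmatrix}I^+\\S^+\end{pmatrix}H^+g,\qquad g\in C_0^1(\sX_+),
\end{equation}
and the second is the same equation for $-v$ in place of $v$. Changing the sign of $v$ also exchanges $\E_+$ with $\E_-$ and $\tau_\ell^+$ with $\tau_\ell^-$. It is therefore enough to prove the ``$+$'' statements.

\begin{remark}
The proof shows slightly more: condition $(\mathrm b^+)$ follows from \eqref{eq:WHplus} and $(\mathrm a^+)$. The upper row of \eqref{eq:WHplus} says that $H^+$ is the sum of a bounded operator and $v^{-1}\partial/\partial s$. The latter, with domain $C_0^1(\sX_+)$, generates the translations $g(s,i)\mapsto g(s+\ell/v(i),i)$. A bounded perturbation of the generator of a strongly continuous semigroup is again such a generator, with the same domain \cite[Theorem III.1.3]{EN00}. Section~\ref{sec:uniq} uses neither positivity nor contractivity of the semigroup, so $(S^+,H^+)=(J^+,G^+)$.
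\end{remark}

\section{Proofs of the main results}

From now on we drop the superscript $+$ from $\tau_\ell$, $J$, $\cP_\ell$, $G$, $I$, $S$, $H$ and $\cQ_\ell$.

\subsection{An auxiliary transport equation}

For a function $u$ on $\sX\times\bR_+$, write $u_\ell:=u(\cdot,\cdot,\ell)$. Let $\cU$ be the set of continuous functions $u:\sX\times\bR_+\to\bR$ such that
\begin{equation}\label{eq:decay}
\lim_{s\to\infty}\ \sup_{i\in\E,\ \ell\geq0}|u_\ell(s,i)|=0
\end{equation}
and, for all $(s,i)\in\sX$ and all $\ell,t\geq0$ with $\ell-v(i)t\geq0$,
\begin{equation}\label{eq:char}
u_\ell(s,i)=u_{\ell-v(i)t}(s+t,i)+\int_0^t\big(\tL u_{\ell-v(i)r}\big)(s+r,i)\,dr .
\end{equation}
This is the integrated form of \eqref{eq:PDE}, and it does not require $u$ to be differentiable. The set $\cU$ is closed under uniform limits and under the shifts $u\mapsto u(\cdot,\cdot,\ell+\cdot)$, $\ell\geq0$. If $u\in\cU$, then $\ell\mapsto u_\ell$ is a norm-continuous map into $C_0(\sX)$, by \eqref{eq:decay} and uniform continuity on compact sets.

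For $g\in C_0(\sX_+)$, define the passage expectation
\[
f^g_\ell(s,i)=f^g(s,i,\ell):=\bE_{s,i}\big(g(\tau_\ell,X_{\tau_\ell});\ \tau_\ell<\infty\big),
\qquad(s,i)\in\sX,\quad\ell\geq0 .
\]

\begin{lemma}\label{lem:rep}
If $u\in\cU$ and $g$ is the restriction of $u_0$ to $\sX_+$, then $u=f^g$.
\end{lemma}

\begin{proof}
Fix $(s,i,\ell)$ and $T>s$, and work under $\bP_{s,i}$. For $t\in[s,T]$ and $j\in\E$, put
\[
\rho:=\tau_\ell\wedge T,\qquad L_t:=\ell-\phi_{t\wedge\rho},\qquad Y^j_t:=u(t,j,L_t).
\]
Since $0\leq L_t\leq\ell+\overline v(T-s)$, each $Y^j$ is well defined, adapted, continuous and bounded.

If $X$ equals $k$ on an interval $[a,b)\subset[s,\rho]$, then $L$ has slope $-v(k)$ there, and \eqref{eq:char} gives $Y^k_b-Y^k_a=-\int_a^b\sum_j\La_r(k,j)Y^j_r\,dr$. Adding these increments and the contributions of the finitely many jumps of $X$, we get
\begin{align*}
u(\rho,X_\rho,L_\rho)-u(s,i,\ell)
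&=\sum_{s<r\leq\rho}\big(Y_r^{X_r}-Y_r^{X_{r-}}\big)-\int_s^\rho\sum_{j\in\E}\La_r(X_r,j)Y_r^j\,dr\\
&=\sum_{j\in\E}\int_{(s,\rho]}Y^j_r\,dM^j_r ,
\end{align*}
where $M^j$ is the martingale \eqref{eq:M} and the integrals are pathwise Stieltjes integrals.

Each of these integrals has mean zero. Indeed, it is the pathwise limit of the Riemann sums $\sum_nY^j_{t_n}(M^j_{t_{n+1}\wedge\rho}-M^j_{t_n\wedge\rho})$ over partitions of $[s,T]$. These sums have mean zero. They are also bounded in $L^2$, because martingale increments are orthogonal and $Y^j$, $M^j$ are bounded on $[s,T]$.

Taking expectations and using \eqref{eq:hit}, we obtain
\[
u(s,i,\ell)=\bE_{s,i}\big(g(\tau_\ell,X_{\tau_\ell});\ \tau_\ell\leq T\big)
+\bE_{s,i}\big(u(T,X_T,\ell-\phi_T);\ \tau_\ell>T\big).
\]
As $T\to\infty$, the first term tends to $f^g(s,i,\ell)$ and the second tends to $0$ by \eqref{eq:decay}.
\end{proof}

\subsection{A regularity lemma}

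\begin{lemma}\label{lem:reg}
For every $g\in C_0(\sX_+)$, we have $f^g\in\cU$.
\end{lemma}

\begin{proof}
Since $\sup|f^g-f^h|\leq\|g-h\|$ and $\cU$ is closed under uniform limits, we may assume that $g$ vanishes for $s\geq T$, for some $T>0$. Let $\mathcal B$ be the Banach space of bounded continuous functions on $\sX\times\bR_+$ that vanish for $s\geq T$. Define
\[
\sigma(i,\ell):=\begin{cases}\ell/v(i),&i\in\E_+,\\ \infty,&i\in\E_-,\end{cases}
\qquad
w(s,i,\ell):=\begin{cases}g(s+\ell/v(i),i),&i\in\E_+,\\0,&i\in\E_-,\end{cases}
\]
and, for $u\in\mathcal B$,
\[
(\cK u)(s,i,\ell):=\int_0^{\sigma(i,\ell)}\big(\tL u_{\ell-v(i)r}\big)(s+r,i)\,dr .
\]
Then $w\in\mathcal B$. The integrand vanishes for $r\geq T-s$, so $\cK$ is a bounded operator on $\mathcal B$, and induction gives
\[
|(\cK^nw)(s,i,\ell)|\leq\|g\|\,\frac{(2K(T-s))^n}{n!},\qquad 0\leq s\leq T .
\]
Hence $u:=\sum_{n\geq0}\cK^nw$ converges in $\mathcal B$ and satisfies $u=w+\cK u$.

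Replacing $(s,\ell)$ by $(s+t,\ell-v(i)t)$ leaves $w$ unchanged and removes the part over $[0,t]$ from the integral defining $\cK u$. Thus $u$ satisfies \eqref{eq:char}, and $u\in\cU$. Finally, $u_0=g$ on $\sX_+$, because $\sigma(i,0)=0$ for $i\in\E_+$. Lemma~\ref{lem:rep} now gives $f^g=u\in\cU$.
\end{proof}

\subsection{Existence of the factorization}\label{sec:exist}

We show in three steps that $(J,G)$ satisfies \eqref{eq:WHplus}, $(\mathrm a^+)$ and $(\mathrm b^+)$. Put $W:=\binom{I}{J}$. By definition, $f_0^g=Wg$, and $\cP_\ell g$ is the restriction of $f^g_\ell$ to $\sX_+$.

\medskip\noindent
\textbf{Step 1: the semigroup.}
By Lemma~\ref{lem:reg}, $J$ maps $C_0(\sX_+)$ into $C_0(\sX_-)$, each $\cP_\ell$ maps $C_0(\sX_+)$ into itself, and $\ell\mapsto\cP_\ell g$ is norm continuous. These operators are expectations, so they are positive contractions. We have $\cP_0=I$, and $J$ satisfies $(\mathrm a^+)$(i) because $\tau_0\geq s$.

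The shifted function $f^g(\cdot,\cdot,\ell+\cdot)$ lies in $\cU$, and its boundary value on $\sX_+$ is $\cP_\ell g$. By Lemma~\ref{lem:rep},
\[
f^g_{\ell+h}=f_h^{\cP_\ell g},\qquad \ell,h\geq0 .
\]
Restricting to $\sX_+$ gives $\cP_{\ell+h}=\cP_h\cP_\ell$. Taking $h=0$ gives $f^g_\ell=W\cP_\ell g$.

\medskip\noindent
\textbf{Step 2: the generator and the upper row of \eqref{eq:WHplus}.}
Let $g\in C_0(\sX_+)$, and apply \eqref{eq:char} to $u=f^g$. The map $\ell\mapsto\tL f^g_\ell$ is norm continuous, and $\tL f^g_0=\tL Wg$ is uniformly continuous in $s$. Therefore, as $t\downarrow0$ with $0\leq\ell\leq\overline v\,t$ and $\ell-v(i)t\geq0$,
\begin{equation}\label{eq:exp}
(W\cP_\ell g)(s,i)=(W\cP_{\ell-v(i)t}\,g)(s+t,i)+t\,(\tL Wg)(s,i)+o(t),
\end{equation}
uniformly in $s$. For $i\in\E_+$ and $\ell=v(i)t$, this reads
\begin{equation}\label{eq:quot}
v(i)\,\frac{(\cP_\ell g)(s,i)-g(s,i)}{\ell}
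=\frac{g(s+t,i)-g(s,i)}{t}+(\tL Wg)(s,i)+o(1).
\end{equation}

If $g\in C_0^1(\sX_+)$, the right-hand side converges uniformly in $s$. So $g$ lies in the domain of the strong generator, and
\[
v(i)(Gg)(s,i)=\frac{\partial g}{\partial s}(s,i)+(\tL Wg)(s,i),\qquad(s,i)\in\sX_+ .
\]
This is the upper row of \eqref{eq:WHplus}.

Conversely, suppose that the limit \eqref{eq:G} exists pointwise and belongs to $C_0(\sX_+)$, as it does for any $g$ in the domain of the strong generator. By \eqref{eq:quot}, $g$ has a right derivative in $s$ that belongs to $C_0(\sX_+)$. A continuous function with a continuous right derivative is continuously differentiable, so $g\in C_0^1(\sX_+)$. This proves $(\mathrm b^+)$ and the assertions about $G$ in Theorem~\ref{thm:prob}.

\medskip\noindent
\textbf{Step 3: the lower row of \eqref{eq:WHplus}.}
Let $g\in C_0^1(\sX_+)$ and $i\in\E_-$. By Step 2 and the boundedness of $J$,
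\[
J\cP_{-v(i)t}\,g=Jg-v(i)\,t\,JGg+o(t)\quad\text{in norm}.
\]
Inserting this into \eqref{eq:exp} with $\ell=0$, we find
\[
\frac{(Jg)(s+t,i)-(Jg)(s,i)}{t}=v(i)(JGg)(s+t,i)-(\tL Wg)(s,i)+o(1).
\]
So $Jg$ has the right derivative $v\,JGg-\tL Wg$ on $\sX_-$, and this function belongs to $C_0(\sX_-)$. Hence $Jg\in C_0^1(\sX_-)$, which is $(\mathrm a^+)$(ii), and the lower row of \eqref{eq:WHplus} holds.

\subsection{Uniqueness of the factorization}\label{sec:uniq}

Let $(S,H)$ satisfy \eqref{eq:WHplus}, $(\mathrm a^+)$ and $(\mathrm b^+)$, and let $(\cQ_\ell)$ be the semigroup generated by $H$. Fix $T>0$ and a function $g\in C_0^1(\sX_+)$ that vanishes for $s\geq T$. We show that
\[
u_\ell:=\begin{pmatrix}I\\S\end{pmatrix}\cQ_\ell g,\qquad\ell\geq0,
\]
defines an element of $\cU$.

\medskip\noindent
\textbf{Step 1: $u$ satisfies \eqref{eq:char}.}
Since $g$ is in the domain of $H$, so is $\cQ_\ell g$, and $\ell\mapsto\cQ_\ell g$ is continuously differentiable in norm with derivative $H\cQ_\ell g$ \cite[Lemma II.1.3]{EN00}. As $S$ is bounded, $u$ and $\partial u/\partial\ell=\binom{I}{S}H\cQ_\ell g$ are jointly continuous. Equation \eqref{eq:WHplus}, applied to $\cQ_\ell g$, gives
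\[
\frac{\partial u}{\partial s}=\mV\frac{\partial u}{\partial\ell}-\tL u ,
\]
so $\partial u/\partial s$ is jointly continuous too. Differentiating $r\mapsto u(s+r,i,\ell-v(i)r)$ by the chain rule and integrating over $[0,t]$ yields \eqref{eq:char}.

\medskip\noindent
\textbf{Step 2: $u$ vanishes for $s\geq T$.}
Write $\|h\|_T$ for the supremum of $|h(s,i)|$ over $s\geq T$ and all $i$. For $h\in C_0(\sX_+)$, put $h_T(s,i):=h(s\vee T,i)$. Then $h-h_T$ is supported in $[0,T]\times\E_+$, so $(\mathrm a^+)$(i) gives
\[
\|Sh\|_T=\|Sh_T\|_T\leq\|S\|\,\|h\|_T .
\]
(Compare \cite[Appendix C]{BCCG19}, where this bound is derived from the Riesz representation theorem.) Hence $\|u_\ell\|_T\leq c\,m(\ell)$, where $c:=\max(1,\|S\|)$ and $m(\ell):=\|\cQ_\ell g\|_T$ is continuous in $\ell$.

Now apply \eqref{eq:char} with $s\geq T$, $i\in\E_+$ and $t=\ell/v(i)$. The first term on the right is $g(s+t,i)=0$, and so
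\[
m(\ell)\leq\frac{2Kc}{\underline v}\int_0^\ell m(y)\,dy,\qquad\ell\geq0 .
\]
By Gronwall's inequality, $m=0$. Thus $u$ vanishes for $s\geq T$, and \eqref{eq:decay} holds.

\medskip
We have shown that $u\in\cU$, and $u_0=g$ on $\sX_+$. By Lemma~\ref{lem:rep}, $u=f^g$. On $\sX_+$ this says $\cQ_\ell g=\cP_\ell g$. On $\sX_-$, at $\ell=0$, it says $Sg=Jg$. Compactly supported $C^1$ functions are dense in $C_0(\sX_+)$ and all four operators are bounded, so $\cQ_\ell=\cP_\ell$ and $S=J$. The generators then coincide as well, that is, $H=G$. Together with Section~\ref{sec:exist}, this proves Theorems~\ref{thm:WH} and~\ref{thm:prob}.\qed

\end{document}
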